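\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\E{{\mathcal E}}
\def\Ed{{\mathcal E_\delta}}
\def\f{\varphi}
\def\Hin{{\mathbb H^\infty}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Inner Functions and Boundary QFT on the Hyperboloid:\\
a Short Proof of the Longo--Rehren Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longo and Rehren proved that, for an irreducible standard pair $(H,T)$, the
unitaries that commute with the modular group and map $T(1)H$ into itself are
the symmetric inner functions of the modular Hamiltonian. This result yields
their family of boundary QFT nets on the interior of the Lorentz hyperboloid.
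We prove it by expanding the unitary in powers of the Cayley transform of the
modular Hamiltonian and reading off the coefficients on a single vector.
Neither analytic continuation of operators nor a Lax--Phillips model is needed.
\end{abstract}

\section{Introduction}

The boundary conformal nets on the Minkowski half-plane of \cite{LR1} were
deformed by Longo and Witten \cite{LW} by means of a semigroup of unitaries
commuting with translations. Longo and Rehren \cite{LR} then treated the region
$x^2-t^2>R^2$, $x>0$, where the symmetry is given by the boosts. They attach a
local net on this region to a chiral net $\A$ and an element of the semigroup
$\Ed(\A)$, which consists of the unitaries $V$ that commute with dilations and
satisfy $V\A(1,\infty)V^*\subset\A(1,\infty)$. Their main result says that, for
the $U(1)$-current and its derivatives, the second quantization $\Gamma(V_0)$ of
a one-particle unitary $V_0$ obeys
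\[
\Gamma(V_0)\in\Ed(\A)\iff V_0=\f(K)\ \text{ with $\f$ a symmetric inner function},
\]
$K$ being the one-particle dilation generator \cite[Thm.~5.1]{LR}. It rests on a
theorem about the inclusion $H_1=T(1)H\subset H$ associated with a standard pair
$(H,T)$, $T(t)=e^{itP}$ \cite[Thm.~4.5]{LR}.

This note gives a short proof of both statements. Put $C=(K-i)(K+i)^{-1}$. An
operator $V=\f(K)$ has a Fourier expansion $\sum_{n\in\ZZ}a_nC^n$, and the claim
is that $VH_1\subset H_1$ exactly when the $a_n$ are real and vanish for $n<0$.
Reality comes from $H\cap iH=\{0\}$. Next, $CH_1$ is a proper subspace of $H_1$,
and for a unit vector $\xi\in H_1$ real-orthogonal to $CH_1$ one has
\[
a_{-m}=\Re(\xi,C^mV\xi)\ .
\]
If $VH_1\subset H_1$ and $m\geq1$, then $C^mV\xi\in CH_1$, so this number is zero.

The proof in \cite{LR} converts the condition $VH_1\subset H_1$ into an
analyticity property of $a\mapsto\f(K+aP)$. It then uses the Sz.-Nagy--Foias
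calculus for the non-selfadjoint operators $K+zP$, a regularization of $\f$,
estimates in the Schr\"odinger representation and Liouville's theorem. It is also
observed in \cite[Sect.~4.1]{LR} that the sufficiency of the condition on $\f$
follows by averaging the semigroup $e^{isK}$. Our proof of that half is a variant
of this observation; the gain is in the converse.

A second route is implicit in recent work. Longo \cite{L26}, who quotes the
theorem without reproving it, shows that $H_1$ is an outgoing subspace of $H$ in
the irreducible case, applies the real Lax--Phillips theorem \cite{LP,S}, and
finds that the multiplicity is one. One could conclude by carrying $V$ to the
resulting model and using the description of the multipliers of the Hardy space,
see \cite[Sect.~2.3]{ANS}. This is the work closest to ours: the operator $C$ and
the space $H_1\ominus CH_1$ are the tools with which the real Lax--Phillips
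theorem is proved in \cite[App.~A]{L26}. Our point is that one non-zero vector of
this space is enough. We do not verify the outgoing conditions, compute a real
multiplicity, or construct a model of the inclusion.

The idea of choosing such a wandering vector is classical; we take it from the
Helson--Lowdenslager proof of Beurling's theorem, see \cite{He}. Proposition
\ref{key} below is a real-linear relative of the maximality of $\Hin$ among the
weak$^*$ closed subalgebras of $L^\infty$, see \cite{Ho}. Neither of these
theorems is used. For standard pairs we quote only Borchers' commutation relation
and the Stone--von Neumann theorem, which are the starting point in \cite{LR} as
well, and textbook facts on Fourier series.

\section{Basic definitions}

\subsection{Standard pairs}\label{pairs}

Let $\H\neq\{0\}$ be a complex Hilbert space. A closed real subspace $H$ is
\emph{standard} if $H\cap iH=\{0\}$ and $H+iH$ is dense. Let $J\Delta^{1/2}$ be
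the polar decomposition of the operator $\xi+i\eta\mapsto\xi-i\eta$
($\xi,\eta\in H$), and set
\[
K=-\tfrac1{2\pi}\log\Delta\ .
\]
Then $e^{isK}H=H$ for all $s\in\RR$, and a unitary mapping $H$ onto itself
commutes with $K$ \cite{LN}.

A \emph{standard pair} $(H,T)$ consists of a standard subspace $H$ and a unitary
group $T(t)=e^{itP}$, with $P$ positive and $\ker P=\{0\}$, such that
$T(t)H\subset H$ for $t\geq0$. It is \emph{irreducible} if the unitaries $T(t)$
and $e^{isK}$ together act irreducibly on $\H$ \cite[Sect.~2]{LW}. We write
$H_1=T(1)H$; this is a standard subspace contained in $H$.

The one-particle Borchers theorem \cite{B}, \cite[Thm.~2.2.1]{LN} states that
$JT(t)J=T(-t)$ and
\begin{equation}\label{borchers}
e^{isK}T(t)e^{-isK}=T(e^st)\ ,\qquad s,t\in\RR\ .
\end{equation}
In particular
\begin{equation}\label{hsm}
e^{isK}H_1=T(e^s)H\subset H_1\ ,\qquad s\geq0\ .
\end{equation}
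By \eqref{borchers}, $K$ and $\log P$ satisfy the Weyl commutation relations. By
the Stone--von Neumann theorem \cite{vN}, $K$ is therefore unitarily equivalent
to a direct sum of copies of the multiplication by $x$ on $L^2(\RR,dx)$, with a
single copy if $(H,T)$ is irreducible. Hence $\f\mapsto\f(K)$ is a well defined,
injective $*$-homomorphism on $L^\infty(\RR)$. In the irreducible case its range
consists of all bounded operators commuting with $K$.

\subsection{Symmetric inner functions}\label{fourier}

A function $\f\in L^\infty(\RR)$ is \emph{symmetric} if
$\f(-x)=\overline{\f(x)}$ a.e. We denote by $\Hin\subset L^\infty(\RR)$ the space
of boundary values of bounded analytic functions on the upper half-plane, and
call $\f\in\Hin$ \emph{inner} if $|\f|=1$ a.e.

The Cayley map $c(z)=(z-i)/(z+i)$ takes the upper half-plane onto the unit disk,
and $\RR$ onto the unit circle minus a point. For $\f\in L^\infty(\RR)$ let
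$a_n$, $n\in\ZZ$, be the Fourier coefficients of the function $\f\circ c^{-1}$ on
the circle. We shall use three classical facts \cite{Ho}:
\begin{itemize}
\item $\f$ is symmetric iff all $a_n$ are real (because $c(-x)=\overline{c(x)}$);
\item $\f\in\Hin$ iff $a_n=0$ for all $n<0$;
\item the Abel means $\sum_n r^{|n|}a_nc(x)^n$, $0<r<1$, are bounded by
$\|\f\|_\infty$ and converge a.e.\ to $\f(x)$ as $r\to1$ (Fatou's theorem).
\end{itemize}

\section{Endomorphisms of the inclusion $H_1\subset H$}

In this section $(H,T)$ is a standard pair, possibly reducible.

\subsection{Preliminaries on the Cayley transform}

Let $C$ be the unitary $c(K)$. Since
$c(x)^{\pm1}=1-2\int_0^\infty e^{-s}e^{\pm isx}\,ds$, we have
\[
C^{\pm1}=1-2\int_0^\infty e^{-s}e^{\pm isK}\,ds\ .
\]
The weight $e^{-s}$ is real, so $e^{isK}H=H$ and \eqref{hsm} give
\begin{equation}\label{inv}
CH=H\ ,\qquad CH_1\subset H_1\ .
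\end{equation}
The spectral measure of $K$ is absolutely continuous. So, by Fatou's theorem and
dominated convergence, every $\f\in L^\infty(\RR)$ satisfies
\begin{equation}\label{abel}
\f(K)=\lim_{r\to1^-}\ \sum_{n\in\ZZ}r^{|n|}a_nC^n\ ,
\end{equation}
where the series converges in norm and the limit is strong.

\begin{lemma}\label{easy}
Let $L\subset\H$ be a closed real subspace and let $\f\in L^\infty(\RR)$ be
symmetric. Then $\f(K)L\subset L$ in each of the following cases:
\begin{itemize}
\item[$(a)$] $CL=L$;
\item[$(b)$] $CL\subset L$ and $\f\in\Hin$.
\end{itemize}
\end{lemma}
\begin{proof}
The coefficients in \eqref{abel} are real, and in both cases $C^nL\subset L$
whenever $a_n\neq0$.
\end{proof}

\begin{lemma}\label{vector}
There is a unit vector $\xi\in H_1$ such that $\Re(\xi,\eta)=0$ for all
$\eta\in CH_1$.
\end{lemma}
\begin{proof}
As $CH_1$ is a closed subspace of the real Hilbert space
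$(H_1,\Re(\cdot,\cdot))$, we only have to exclude $CH_1=H_1$. In that case Lemma
\ref{easy}$(a)$, applied to the symmetric functions $e^{\pm isx}$, gives
$e^{isK}H_1=H_1$ for all $s$. For $s=\log2$ this reads $T(2)H=T(1)H$, that is
$T(1)H=H$. Then $T(1)$ commutes with $K$, so $T(e^s)=T(1)$ for all $s$ by
\eqref{borchers}. Thus $P=0$, a contradiction.
\end{proof}

\subsection{Determination of the semigroup}

\begin{proposition}\label{key}
Let $\f\in L^\infty(\RR)$. Then $\f(K)H_1\subset H_1$ if and only if $\f$ is
symmetric and belongs to $\Hin$.
\end{proposition}
\begin{proof}
The ``if'' part is Lemma \ref{easy}$(b)$ with $L=H_1$. Conversely, put $V=\f(K)$
and assume $VH_1\subset H_1$.

Write $\f=\f_1+i\f_2$ with $\f_1,\f_2\in L^\infty(\RR)$ symmetric, namely
$\f_1(x)=\frac12\big(\f(x)+\overline{\f(-x)}\big)$. By \eqref{inv} and Lemma
\ref{easy}$(a)$, $\f_1(K)$ and $\f_2(K)$ map $H$ into itself. So, for
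$\eta\in H_1$,
\[
i\f_2(K)\eta=V\eta-\f_1(K)\eta\ \in\ iH\cap H=\{0\}\ .
\]
As $H_1+iH_1$ is dense, $\f_2=0$. Thus $\f$ is symmetric and its coefficients
$a_n$ are real.

Now take $\xi$ as in Lemma \ref{vector}. For $n\geq1$ we have $C^n\xi\in CH_1$,
so $\Re(\xi,C^{-n}\xi)=\Re(\xi,C^n\xi)=0$. Therefore \eqref{abel} gives, for
every $m\in\ZZ$,
\[
\Re(\xi,C^mV\xi)
=\lim_{r\to1^-}\ \sum_{n\in\ZZ}r^{|n|}a_n\Re(\xi,C^{m+n}\xi)=a_{-m}\ .
\]
If $m\geq1$, then $C^mV\xi\in CH_1$ and the left hand side vanishes. Hence
$\f\in\Hin$.
\end{proof}

\begin{theorem}[Longo--Rehren]\label{main}
Suppose that the standard pair $(H,T)$ is irreducible. For a unitary $V$ on $\H$
that commutes with $\Delta$, the conditions below are equivalent:
\begin{itemize}
\item[$(i)$] $VH_1\subset H_1$;
\item[$(ii)$] $V=\f(K)$ for a symmetric inner function $\f$ on the upper
half-plane.
\end{itemize}
Irreducibility is not needed for $(ii)\Rightarrow(i)$.
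\end{theorem}
\begin{proof}
For any standard pair, $(ii)\Rightarrow(i)$ is contained in Proposition
\ref{key}.\footnote{One may even allow $\ker P\neq\{0\}$ here, provided $\f$ is
represented by a bounded Borel function with $\f(-x)=\overline{\f(x)}$ for
\emph{every} $x$. By Borchers' theorem $\ker P$ reduces $\Delta$ and $J$, so it
splits off as a direct summand of the pair. On this summand $H_1=H$, and $\f(K)$
preserves $H$ because it commutes with $\Delta$ and $J$.}
In the irreducible case $V=\f(K)$ for some $\f\in L^\infty(\RR)$ by Section
\ref{pairs}, and $|\f|=1$ a.e.\ because $V$ is unitary. If $(i)$ holds, $\f$ is
symmetric and belongs to $\Hin$ by Proposition \ref{key}.
\end{proof}

Let $\E_H(H_1)$ be the semigroup of unitaries $V$ with $VH=H$ and
$VH_1\subset H_1$. Its elements commute with $\Delta$. On the other hand, if $\f$
is symmetric inner, Lemma \ref{easy}$(a)$ applied to $\f$ and $\bar\f$ gives
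$\f(K)H=H$. So, for an irreducible pair, $\f\mapsto\f(K)$ is an isomorphism from
the semigroup of symmetric inner functions onto $\E_H(H_1)$.

Unitarity played no role in Proposition \ref{key}. Theorem \ref{main} thus holds
for all bounded operators $V$ commuting with $\Delta$, with symmetric functions
in $\Hin$ in place of symmetric inner functions.

\section{The semigroup of the $U(1)$-current models}

Let $\A^{(k)}$, $k\geq0$, be the net on $\RR$ generated by the $k$-th derivative
of the $U(1)$-current. We recall its standard description, see \cite{GLW,LN} and
\cite[Sect.~3]{LW}. The one-particle space $\H^{(k)}_0$ carries the irreducible
representation of the M\"obius group with lowest weight $k+1$, which stays
irreducible on the translation-dilation subgroup. The translations $T$ and the
standard subspace $H$ of the half-line $(0,\infty)$ form a standard pair, and $K$
is the dilation generator $K^{(k)}$ (Bisognano--Wichmann property). So $(H,T)$ is
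irreducible. On the Bose Fock space the dilations are $\Gamma(e^{isK})$, and
\[
\A^{(k)}(1,\infty)=\{W(h):h\in H_1\}''\ ,
\]
where the $W(h)$ are the Weyl unitaries.

\begin{theorem}[Longo--Rehren]
Let $V_0$ be a unitary on $\H_0^{(k)}$. Then $\Gamma(V_0)\in\Ed(\A^{(k)})$ if and
only if $V_0=\f(K^{(k)})$ for a symmetric inner function $\f$.
\end{theorem}
\begin{proof}
We first check that $W(h)\in\A^{(k)}(1,\infty)$ only if $h\in H_1$. If
$h\notin H_1$, the Hahn--Banach theorem gives a vector $g$ such that
$\Im(g,\cdot)$ vanishes on $H_1$ but not at $h$. By the Weyl relations, $W(tg)$
then commutes with $\A^{(k)}(1,\infty)$ for all real $t$, and fails to commute
with $W(h)$ for some $t$.

Since $\Gamma(V_0)W(h)\Gamma(V_0)^*=W(V_0h)$, it follows that conjugation by
$\Gamma(V_0)$ maps $\A^{(k)}(1,\infty)$ into itself iff $V_0H_1\subset H_1$.
Moreover $\Gamma(V_0)$ commutes with the dilations iff $V_0$ commutes with $K$.
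Now apply Theorem \ref{main}.
\end{proof}

These are the unitaries from which the boost covariant nets on the interior of
the hyperboloid are built in \cite[Cor.~5.2]{LR}.

\begin{thebibliography}{99}

\bibitem{ANS} M.~S. Adamo, K.-H. Neeb, J. Schober, \emph{Unitary one-parameter
groups and inclusions of standard subspaces in the Lax--Phillips picture},
arXiv:2612.12356.

\bibitem{B} H.-J. Borchers, \emph{The CPT-theorem in two-dimensional theories of
local observables}, Commun. Math. Phys. \textbf{143} (1992), 315--332.

\bibitem{GLW} D. Guido, R. Longo, H.-W. Wiesbrock, \emph{Extensions of conformal
nets and superselection structures}, Commun. Math. Phys. \textbf{192} (1998),
217--244.

\bibitem{He} H. Helson, \emph{Lectures on Invariant Subspaces}, Academic Press,
New York, 1964.

\bibitem{Ho} K. Hoffman, \emph{Banach Spaces of Analytic Functions},
Prentice-Hall, Englewood Cliffs, 1962.

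\bibitem{LP} P.~D. Lax, R.~S. Phillips, \emph{Scattering Theory}, revised
edition, Academic Press, 1989.

\bibitem{LN} R. Longo, \emph{Real Hilbert subspaces, modular theory,
$SL(2,\RR)$ and CFT}, in: Von Neumann Algebras in Sibiu, Theta, Bucharest, 2008,
33--91.

\bibitem{L26} R. Longo, \emph{Half-sided modular inclusions revisited},
arXiv:2612.15727.

\bibitem{LR1} R. Longo, K.-H. Rehren, \emph{Local fields in boundary conformal
QFT}, Rev. Math. Phys. \textbf{16} (2004), 909--960.

\bibitem{LR} R. Longo, K.-H. Rehren, \emph{Boundary quantum field theory on the
interior of the Lorentz hyperboloid}, Commun. Math. Phys. \textbf{311} (2012),
769--785; arXiv:1103.1141.

\bibitem{LW} R. Longo, E. Witten, \emph{An algebraic construction of boundary
quantum field theory}, Commun. Math. Phys. \textbf{303} (2011), 213--232.

\bibitem{vN} J. von Neumann, \emph{Die Eindeutigkeit der Schr\"odingerschen
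Operatoren}, Math. Ann. \textbf{104} (1931), 570--578.

\bibitem{S} J. Schober, \emph{Outgoing monotone geodesics of standard
subspaces}, arXiv:2409.08184.

\end{thebibliography}

\end{document}
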